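\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\kc}{\textsc{$k$-Center}\xspace}
\newcommand{\gti}{\textsc{GT$_\leq$}\xspace}
\newcommand{\I}{\mathcal{I}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of the Parameterized Hardness of\\ $k$-Center in
Transportation Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feldmann and Marx proved that \kc is W[1]-hard on planar graphs of constant
doubling dimension when the number of centers $k$, the pathwidth $p$ and the
highway dimension $h$ are all parameters. They also showed that the Exponential
Time Hypothesis excludes a running time of $f(k,p,h)\cdot N^{o(p+\sqrt{k+h})}$
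on such graphs with $N$ vertices. We give a simpler proof of both statements. A
change of coordinates in \textsc{Grid Tiling with Inequality} lets us represent
each set of the instance by one path, on which one center is chosen. The
resulting graph is drawn in the plane without crossings, and each edge has its
length in the maximum norm. Correctness and all three parameter bounds can then
be read off the drawing.
\end{abstract}

\section{Introduction}

An instance of \kc consists of an integer $k$ and a graph $G=(V,E)$ with
positive edge lengths. Write $\dist$ for the shortest-path metric of $G$, and
$B_v(r)=\{u\in V\mid \dist(u,v)\leq r\}$ for the ball of radius $r$ around $v$.
The \emph{cost} of a set $C\subseteq V$ of \emph{centers} is the least $\rho$
such that the balls $B_v(\rho)$ with $v\in C$ cover $V$. The goal is a set of at
most $k$ centers of minimum cost.

The problem has a polynomial time $2$-approximation, and no better factor is
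possible on general graphs unless P=NP~\cite{HS86}. Since it describes the
placement of facilities on a map, one may hope to do better on graphs that
resemble transportation networks. The usual models for these are planar graphs,
graphs of low doubling dimension, and graphs of low highway dimension. Feldmann
and Marx~\cite{FM20} showed that even all three assumptions together, with
bounded pathwidth in addition, are unlikely to yield an exact fixed-parameter
algorithm. Our purpose is to give a short proof of their theorem.

\begin{thm}[Feldmann and Marx~\cite{FM20}]\label{thm:main}
On planar graphs with edge lengths that have doubling dimension $O(1)$, \kc is
\textup{W[1]}-hard when parameterized by $(k,p,h)$, where $p$ denotes the
pathwidth and $h$ the highway dimension. Unless the Exponential Time Hypothesis
(ETH) fails, the problem cannot be solved on such graphs with $N$ vertices in
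time $f(k,p,h)\cdot N^{o(p+\sqrt{k+h})}$, for any computable $f$.
\end{thm}

The three graph parameters are defined as in~\cite{FM20}. The first one measures
how far the metric is from behaving like a low-dimensional normed space.

\begin{dfn}\label{dfn:dd}
The \emph{doubling dimension} of $G$ is the least $d$ such that, for all $r>0$,
each ball of radius $2r$ can be covered by at most $2^d$ balls of radius $r$.
\end{dfn}

The second, due to Abraham et al.~\cite{AFGW10}, expresses that long routes pass
through few hubs. It depends on a constant $c\geq 4$, and
Theorem~\ref{thm:main} holds for every choice of this constant.

\begin{dfn}\label{dfn:hd}
The \emph{highway dimension} of $G$ is the least $h$ such that, for all $r>0$
and $v\in V$, some set of at most $h$ vertices of $B_v(cr)$ meets all shortest
paths that lie in $B_v(cr)$ and are longer than $r$.
\end{dfn}

The third does not depend on the edge lengths.

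\begin{dfn}\label{dfn:pw}
A \emph{path decomposition} of $G$ is a sequence of vertex sets, called
\emph{bags}, such that each vertex occurs in a non-empty interval of bags and
each edge is contained in a bag. The \emph{pathwidth} of $G$ is the least $p$
for which bags of size at most $p+1$ suffice.
\end{dfn}

Like the original proof, ours starts from \textsc{Grid Tiling with Inequality},
where a pair of integers has to be chosen in each cell of a grid. A choice must
be communicated to four neighbouring cells, but a planar graph cannot join three
or more candidate vertices to the same four terminals. In~\cite{FM20} each
candidate is therefore copied four times along a cycle. The length of the cycle
forces four centers to agree on their choice, and a fifth center serves an
auxiliary vertex.

We use one center per cell and need no copies. After a change of coordinates,
the pairs of a cell, viewed as points in the plane, lie on a path that is
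everywhere at least as steep as a diagonal. In the maximum norm, this path
carries the vertical coordinate of the chosen point to its two ends. Its left
and right sides remain free for two fans of edges, which carry the horizontal
coordinate. The drawing also shortens the analysis, which took up most
of~\cite{FM20}. The doubling dimension follows from a comparison with the norm,
and hubs are chosen by one rule for all $r$, so neither bound needs a case
distinction on the radius. The constants we obtain for the doubling dimension
and the pathwidth are larger than those in~\cite{FM20}, which does not affect
Theorem~\ref{thm:main}.

\subsection{Related work}

From~\cite{FM20} we keep the source problem, the fans of edges, and the finely
subdivided paths that test the inequalities between cells. Blum~\cite{Blum22}
extended Theorem~\ref{thm:main} to the skeleton dimension, a parameter we do not
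treat. He refines the cycle gadget, again with five centers per cell. He also
orders the pairs lexicographically, so that the position on the cycle carries
one coordinate, and our change of coordinates produces an order of this kind.

Encoding pairs as slightly displaced grid points is a standard device in
geometric hardness proofs, going back to Marx~\cite{Marx05,Marx06}; see also
\cite{MS14} and \cite[Chapter~14]{book}. The layout closest to ours is that of
Chitnis and Saurabh~\cite{CS22} for discrete \kc in $\mathbb{R}^d$, who note that
it also works in the maximum norm. They use one center per cell, and their core,
border and secondary points correspond to our spines, ports and rulers. Their
instances are point sets rather than graphs. What we add is the steep normal
form, which allows the relevant distances of such a layout to be realized by a
planar graph of small pathwidth and highway dimension.

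On the algorithmic side, \kc can be solved in time $N^{O(\sqrt k)}$ on planar
graphs~\cite{MP15}. Approximation schemes with parameter $k$ are known for planar
graphs~\cite{FKS19}, for bounded doubling dimension~\cite{FM20}, and for bounded
highway dimension with $c>4$~\cite{BKS18}.

\section{The reduction}\label{sec:reduction}

Let $[n]=\{1,\dots,n\}$. An instance of \textsc{Grid Tiling with Inequality}
(\gti) is a family of non-empty sets $S_{i,j}\subseteq[n]^2$ indexed by
$i,j\in[\kappa]$. A solution is a choice of pairs $(a_{i,j},b_{i,j})\in S_{i,j}$
with
\[
 a_{i,j}\leq a_{i+1,j}\quad(i<\kappa)
 \qquad\text{and}\qquad
 b_{i,j}\leq b_{i,j+1}\quad(j<\kappa).
\]
The only external result we use is the one from which \cite{FM20} also starts.

\begin{thm}[{\cite[Theorem~14.30]{book}}]\label{thm:gt}
\gti is \textup{W[1]}-hard for the parameter $\kappa$. Under ETH it cannot be
solved in time $f(\kappa)\cdot n^{o(\kappa)}$ for any computable $f$.
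\end{thm}

Call a set of pairs \emph{steep} if $|a-a'|\leq|b-b'|$ for any two of its
elements $(a,b)$ and $(a',b')$. In particular, distinct elements of a steep set
differ in the second coordinate.

\begin{lem}\label{lem:steep}
Replacing every pair $(a,b)\in S_{i,j}$ by $(a,\;a+2nb+nj)$ yields an equivalent
instance of \gti whose sets are steep subsets of $[m]^2$, where
$m=n+2n^2+n\kappa$.
\end{lem}
\begin{proof}
For two pairs $(a,b),(a',b')$ of the same set, the new second coordinates differ
by $2n(b'-b)+(a'-a)$. As $|a'-a|<n$, this has absolute value at least $|a'-a|$,
so the new set is steep. For $(a,b)\in S_{i,j}$ and $(a',b')\in S_{i,j+1}$ the
difference is $2n(b'-b)+(n+a'-a)$. As $0<n+a'-a<2n$, this is non-negative
exactly if $b\leq b'$. The first coordinates are unchanged.
\end{proof}

From now on, $\I$ is an instance with steep sets $S_{i,j}\subseteq[m]^2$.

\subsection{Construction}

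The vertices of our graph $G_\I$ are points of $\mathbb{Z}^2$. Every edge $uv$
has length $\norm{u-v}$, where $\norm{(x,y)}=\max\{|x|,|y|\}$. Put
\[
 k=\kappa^2,\qquad \rho=5m,\qquad D=2\rho+1,\qquad o_{i,j}=(iD,jD).
\]
The graph has a gadget around each point $o_{i,j}$ with $i,j\in[\kappa]$, and is
built as follows (see Figure~\ref{fig:gadget}).
\begin{itemize}
\item The \emph{spine} $Q_{i,j}$ is the path through the points $o_{i,j}-s$,
$s\in S_{i,j}$, from the lowest to the highest.
\item The east and west \emph{ports} are $o_{i,j}\pm(4m,0)$, and both are joined
to all vertices of $Q_{i,j}$. The north and south ports are $o_{i,j}\pm(0,4m)$,
and they are joined to the highest and to the lowest vertex of $Q_{i,j}$,
respectively. We call all these edges \emph{long}.
\item The east port of gadget $(i,j)$ is connected to the west port of gadget
$(i+1,j)$ by the horizontal path through all integer points between them.
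Likewise, a vertical path connects the north port of $(i,j)$ to the south port of
$(i,j+1)$. These paths, including their ends, are the \emph{rulers}. A port that
faces no other gadget counts as a ruler with one vertex, so that each gadget has
an east, a west, a north and a south ruler.
\end{itemize}
Spines and rulers are called \emph{pieces}. They partition the vertex set, and
the edges between different pieces are precisely the long ones.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85,
  vtx/.style={circle,fill,inner sep=1.3pt},
  port/.style={draw,fill=white,inner sep=2.2pt}]
\foreach \sh/\g in {0/A,7.4/B}{
  \begin{scope}[xshift=\sh cm]
    \node[port] (\g E) at (2.6,0) {};
    \node[port] (\g W) at (-2.6,0) {};
    \node[port] (\g N) at (0,1.9) {};
    \node[port] (\g S) at (0,-2.3) {};
    \node[vtx] (\g 1) at (-0.25,-1.3) {};
    \node[vtx] (\g 2) at (-0.55,-0.9) {};
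    \node[vtx] (\g 3) at (-0.2,-0.5) {};
    \node[vtx] (\g 4) at (-0.4,-0.1) {};
    \draw[very thick] (\g 1)--(\g 2)--(\g 3)--(\g 4);
    \foreach \q in {1,2,3,4}{\draw[gray] (\g W)--(\g\q)--(\g E);}
    \draw[gray] (\g S)--(\g 1) (\g N)--(\g 4);
    \draw[very thick,dotted] (\g N)--(0,2.5) (\g S)--(0,-2.9);
  \end{scope}}
\draw[very thick] (AE)--(BW);
\foreach \x in {3.04,3.48,3.92,4.36}{\node[vtx] at (\x,0) {};}
\draw[very thick,dotted] (AW)--(-3.2,0) (BE)--(10.6,0);
\node at (-1,0.4) {$Q_{i,j}$};
\node at (6.2,0.4) {$Q_{i+1,j}$};
\node at (3.7,0.45) {ruler};
\end{tikzpicture}
\caption{Two adjacent gadgets, not to scale. Pieces are thick, long edges are
grey, and ports are squares.}
\label{fig:gadget}
\end{figure}

We will show that $\I$ has a solution exactly if $G_\I$ has a set of at most $k$
centers of cost at most $\rho$. Say that $u$ \emph{covers} $v$ if
$\dist(u,v)\leq\rho$.

\begin{lem}\label{lem:dist}
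\begin{enumerate}
\item[(a)] All vertices $u,v$ satisfy $\dist(u,v)\geq\norm{u-v}$.
\item[(b)] Equality holds if $u$ and $v$ lie on one piece, and every piece is a
shortest path. Equality also holds if $u$ lies on a spine and $v$ on one of the
four rulers of its gadget.
\item[(c)] A vertex of a ruler can be covered only from that ruler and from the
at most two spines adjacent to it.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is the triangle inequality. A long edge extends by at least $3m$ in the
direction of its port and by at most $m$ in the other direction. Hence long edges
at east and west ports, as well as edges of horizontal rulers, have length equal
to their horizontal extent. All other edges have length equal to their vertical
extent; for spine edges this is steepness. In each case of (b), the vertices are
joined by a path that uses edges of only one of these two kinds and is monotone
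in the corresponding coordinate. Its length is the difference in this coordinate,
which is at most $\norm{u-v}$, and so (a) gives (b). Finally, two long edges have
total length at least $6m>\rho$, which gives (c).
\end{proof}

Consider the ruler between the gadgets $(i,j)$ and $(i+1,j)$. Its vertices are
$w_t=o_{i,j}+(t,0)$ for the integers $4m\leq t\leq 6m+1$. Let $u=o_{i,j}-(a,b)$
and $u'=o_{i+1,j}-(a',b')$ be vertices of the two adjacent spines. By
Lemma~\ref{lem:dist}(b) we have $\dist(u,w_t)=t+a$ and $\dist(u',w_t)=D-a'-t$,
so
\begin{equation}\label{eq:cover}
 u\text{ covers }w_t\iff t\leq\rho-a,
 \qquad
 u'\text{ covers }w_t\iff t\geq\rho+1-a'.
\end{equation}
The same holds for the ruler between $(i,j)$ and $(i,j+1)$, with $b,b'$ in place
of $a,a'$.

\subsection{From a \gti solution to $k$ centers of cost at most $\rho$}

Given a solution of $\I$, place a center at $o_{i,j}-(a_{i,j},b_{i,j})$ for all
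$i,j\in[\kappa]$. By Lemma~\ref{lem:dist}(b), each center covers its own spine
and its four ports. On the ruler between $(i,j)$ and $(i+1,j)$, we have
$a\leq a'$ in~\eqref{eq:cover}, so every integer $t$ satisfies one of the two
conditions and the ruler is covered. The same argument applies to vertical
rulers.

\subsection{From $k$ centers of cost at most $\rho$ to a \gti solution}

Let $C$ be a set of at most $\kappa^2$ centers that covers all vertices. By
Lemma~\ref{lem:dist}(c), the east port of gadget $(i,j)$ can be covered only from
the east ruler, from $Q_{i,j}$, or from $Q_{i+1,j}$. The last option is excluded
by~\eqref{eq:cover}, since this port is $w_{4m}$ and $\rho+1-a'>4m$. So there is
a center in the union of $Q_{i,j}$ and its east ruler. These $\kappa^2$ unions
are pairwise disjoint. Hence each contains exactly one center, and there are no
other centers. In particular, no north or south ruler contains a center. The same
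argument for the north ports shows that no east or west ruler contains one. Thus
$C$ consists of exactly one vertex $o_{i,j}-(a_{i,j},b_{i,j})$ from each spine,
where $(a_{i,j},b_{i,j})\in S_{i,j}$.

Suppose that $a_{i,j}>a_{i+1,j}$, and let $t=\rho+1-a_{i,j}$. Then $4m<t\leq 5m$,
so $w_t$ is a vertex of the ruler between these two gadgets.
By~\eqref{eq:cover} neither of their centers covers it, and by
Lemma~\ref{lem:dist}(c) no other center does. This contradiction shows
$a_{i,j}\leq a_{i+1,j}$. The vertical rulers give $b_{i,j}\leq b_{i,j+1}$ in the
same way, and so the chosen pairs solve $\I$.

\section{Properties of the graph}\label{sec:prop}

The graph $G_\I$ is planar. Indeed, a gadget is a path from the south port to the
north port, with one fan of edges drawn on its left and one on its right. This
drawing has all four ports on its outer face, in the cyclic order north, east,
south, west, so the rulers connect the gadgets along a grid without crossings.
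It remains to bound the three parameters.

\begin{lem}\label{lem:dd}
All vertices $u,v$ satisfy $\dist(u,v)\leq 22\norm{u-v}$. Consequently, the
doubling dimension of $G_\I$ is less than $13$.
\end{lem}
\begin{proof}
Let $\delta=\norm{u-v}$. By Lemma~\ref{lem:dist}(b) we may assume that $u$ and
$v$ lie on different pieces. Then $\delta\geq 3m$, because the spines stay within
$m$ of the points $o_{i,j}$, whereas the rulers run along the grid lines and stay
at least $4m$ away from these points.

Fix a vertex $q_{i,j}$ on each spine $Q_{i,j}$. By Lemma~\ref{lem:dist}(b), the
fixed vertices of two adjacent gadgets are at distance at most $D+m\leq 2D$, via
their common ruler. The vertex $u$ lies on the spine or on a ruler of a gadget
$(i,j)$ with $\norm{u-o_{i,j}}\leq 5m$, and hence $\dist(u,q_{i,j})\leq 6m$.
Choose $(i',j')$ for $v$ in the same way. Both $D|i-i'|$ and $D|j-j'|$ are at
most $\delta+10m$, so
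\[
 \dist(u,v)\leq 12m+2D\bigl(|i-i'|+|j-j'|\bigr)\leq 4\delta+52m\leq 22\delta .
\]

By Lemma~\ref{lem:dist}(a), a ball of radius $2r$ lies in an axis-parallel square
of side $4r$. Cut this square into $88^2<2^{13}$ squares of side $r/22$. The
vertices in each small square are covered by the ball of radius $r$ around any
one of them.
\end{proof}

For the other two bounds, let $X$ be the set of the $4\kappa^2$ ports. Every long
edge has an end in $X$.

\begin{lem}\label{lem:hd}
The highway dimension of $G_\I$ is at most $(6c+10)\kappa^2$, where $c$ is the
constant of Definition~\ref{dfn:hd}.
\end{lem}
\begin{proof}
Let $r>0$. Traverse each piece from one of its ends, and give a vertex at
distance $t$ from that end the label $\lfloor t/r\rfloor$. Let $H$ consist of $X$
and, on each piece, the first vertex with each label. A path that avoids $X$ is
contained in a piece. If it is longer than $r$, then its ends have different
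labels, and it contains the first vertex with the larger one. So $H$ meets every
path longer than $r$.

Any two vertices of a ball $B_v(cr)$ are at distance at most $2cr$. As pieces are
shortest paths, the ball contains vertices with at most $2c+2$ different labels
from each piece. At most $3\kappa^2$ pieces have a vertex outside $X$, and thus
$|H\cap B_v(cr)|\leq 4\kappa^2+3\kappa^2(2c+2)$.
\end{proof}

\begin{lem}\label{lem:pw}
The pathwidth of $G_\I$ is at most $8\kappa+1$.
\end{lem}
\begin{proof}
Let $X_j$ be the set of the $4\kappa$ ports of the gadgets
$(1,j),\dots,(\kappa,j)$, and let $X_{\kappa+1}=\emptyset$. No two ports are
adjacent. Each component of $G_\I-X$ is a path, and we can assign it to an index
$j$ such that all its neighbours lie in $X_j\cup X_{j+1}$. For
$j=1,\dots,\kappa$ in turn, list the bag $X_j\cup X_{j+1}$ and then go through
the components assigned to $j$. For a component $v_1,\dots,v_\ell$, list the bags
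$X_j\cup X_{j+1}\cup\{v_{t-1},v_t\}$ for $t=1,\dots,\ell$, where $v_0=v_1$. Every
edge lies in a bag, every vertex occurs in an interval of bags, and no bag has
more than $8\kappa+2$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Section~\ref{sec:reduction} turns an instance of \gti, in time polynomial in $n$
and $\kappa$, into an equivalent instance of \kc with
$N=O(\kappa^2m)=(n\kappa)^{O(1)}$ vertices and $k=\kappa^2$. The graph is planar,
and by Lemmas~\ref{lem:dd}--\ref{lem:pw} it has doubling dimension $O(1)$,
highway dimension $h=O(\kappa^2)$ and pathwidth $p=O(\kappa)$. So W[1]-hardness
for $(k,p,h)$ follows from Theorem~\ref{thm:gt}. Moreover,
$p+\sqrt{k+h}=\Theta(\kappa)$. An algorithm with running time
$f(k,p,h)\cdot N^{o(p+\sqrt{k+h})}$ would therefore solve \gti in time
$f'(\kappa)\cdot n^{o(\kappa)}$ for a computable $f'$, which by
Theorem~\ref{thm:gt} contradicts ETH.
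\end{proof}

\end{document}
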